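\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\E{\mathbb{E}}
\newcommand\Prob{\mathbb{P}}
\newcommand\G{\mathbb{G}}
\newcommand\ee{\mathrm{e}}
\newcommand\cH{\mathcal{H}}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Ent}{Ent}

\title{The Power of Choice for Spanning Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In each round of the $s$-semi-random process, Builder keeps one of $s$ random edges. For $s\le\exp((\log n)^{1/4})$ we determine, up to a constant factor, how long he needs to build any prescribed spanning $d$-regular expander $H$ with few short cycles. The answer is $n^{2-2/d}/\sigma(H,s)$, where $\sigma(H,s)$ measures how many copies of $H$ a graph of density $1/s$ can contain. We then show that $\sigma(H,s)$ is bounded for almost every $d$-regular graph. Thus, for a typical target, an unbounded number of choices gives only a bounded speed-up. The lower bounds also hold in the Achlioptas process and in the budget-constrained process.
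\end{abstract}

\tableofcontents

\section{Introduction}

Two familiar mechanisms delay the appearance of a spanning subgraph in a random graph. One is a shortage of edges, which the first moment detects. The other is a coupon-collector effect, in which a few vertices lack the required neighbourhoods.

Giving a player some choice among the random edges can counter both. Akhmejanova and Kupavskii \cite{AK} showed that $s$ choices divide the coupon-collector time by about $s$ for connectivity, perfect matchings and Hamilton cycles. They also showed that choice beats the first moment by a power of $s$ for $K_3$ and $K_4$. With unrestricted choice, every spanning graph of bounded degree can be built in linear time \cite{BGHK}. These results suggest that more choice should always mean less time, as long as the target has far fewer edges than there are rounds.

We show that, among spanning regular graphs, such a gain is the exception. For almost every $d$-regular graph $H$, a Builder who knows $H$, has unlimited computing power and has polylogarithmically many choices per round is at most a constant factor faster than the random graph. This follows from a formula for the hitting time that is valid for every expander with few short cycles.

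\subsection{Model definitions and notation}

The \emph{$s$-semi-random process} \cite{AK} starts with the empty graph on $[n]$. In each round Builder is shown a uniformly random vertex $u$ and a uniformly random set of $s$ other vertices, and he joins $u$ to one of them. For an $n$-vertex graph $H$, we write $\tau(H,s)\le m$ if some strategy builds a copy of $H$ within $m$ rounds with high probability (whp). We write $\tau(H,s)\ge m$ if every strategy whp fails to do so.

Throughout, $d\ge3$ is fixed, $H$ is a $d$-regular graph on $n$ vertices, and
\[
 h:=dn/2,\qquad q:=n^{-2/d}.
\]
A \emph{placement} is a bijection $\varphi:V(H)\to[n]$. Since $n!\,q^h\le1$, the density $q$ is the first-moment barrier for $H$.

\subsubsection*{Templates and expanders}

For a symmetric function $w$ on $[n]^2$, put
\[
 Z(w):=\sum_\varphi\ \prod_{ab\in E(H)}w(\varphi(a),\varphi(b)),
\]
where the sum is over placements. A \emph{template} is a function $w:\binom{[n]}2\to[0,s]$ with average at most $1$. Define
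\[
 \sigma(H,s):=\max_w\bigl(Z(w)/n!\bigr)^{1/h},
\]
where the maximum is over templates. Clearly $1\le\sigma(H,s)\le s$. For example, if $w$ is $s$ times the indicator of a graph $\Gamma$ of density $1/s$, then $Z(w)/n!$ compares the number of copies of $H$ in $\Gamma$ with the expected number in $\G(n,1/s)$.

Let $\partial U$ be the set of edges of $H$ leaving $U$. For fixed $0<c\le1$, put $g:=\lceil 8d/c\rceil$. We call $H$ a \emph{$c$-expander} if it is $d$-edge-connected, satisfies $|\partial U|\ge c|U|$ whenever $|U|\le n/2$, and has at most $\sqrt n$ cycles of length at most $g$. A uniformly random $d$-regular graph is whp a $c$-expander for some $c=c(d)$; see \cite{Bol88,BolRG}.

\subsection{Previous work}

Without choice, the threshold is known to have order $q$ for a wide class of regular graphs. This goes back to Riordan \cite{Riordan} and was extended in \cite{KNP,CHL}. Zhukovskii \cite{Zh} found the sharp threshold for almost all regular graphs of degree at least four.

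The semi-random process, which is the case $s=n-1$, was introduced in \cite{BHKPSS}. Ben-Eliezer, Gishboliner, Hefetz and Krivelevich \cite{BGHK} proved that $\tau(H,n-1)=O(n)$ for every $H$ of bounded degree. In the \emph{Achlioptas process}, Builder chooses among $s$ uniformly random edges. There the gain from choice was determined for Hamilton cycles in \cite{KLS}, and for trees, cycles and $K_4$ in \cite{KS}.

In the \emph{budget-constrained process} of Frieze, Krivelevich and Michaeli \cite{FKM}, Builder sees $T$ random edges one at a time and may buy at most $b$ of them. Espuny D\'iaz, Garbe, Naia and Smith \cite{EGNS} studied factors and powers of Hamilton cycles in this process. They showed that splitting the vertex set into blocks is essentially optimal, and that the required budget decreases polynomially as $T$ grows.

\subsection{Our results}

We begin with typical targets. Put
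\[
 L=L(n,s):=\max\left\{1,\ \frac{(\log s)^{4/3}}{(\log n)^{1/3}}\right\}.
\]
Thus $L=1$ for $s\le\exp((\log n)^{1/4})$, and $L\le1+o(\log s)$ for $s=n^{o(1)}$.

\begin{theorem}[Typical regular graphs]\label{thm:typical}
Fix $d\ge3$. For almost every $d$-regular graph $H$ on $n$ vertices, uniformly for $1\le s\le\exp((\log n)^{1/4})$,
\[
 \tau(H,s)=\Theta\bigl(n^{2-2/d}\bigr).
\]
Moreover, for $s=n^{o(1)}$ we have $\tau(H,s)=\Omega\bigl(n^{2-2/d}s^{-o(1)}\bigr)$.
\end{theorem}

Theorem~\ref{thm:typical} follows from the next theorem together with Lemma~\ref{lem:typical}, which shows that $\sigma(H,s)=O(1)$ for almost every $H$, even when $s$ is a small power of $n$.

\begin{theorem}[Expanders]\label{thm:expanders}
For all $d\ge3$ and $0<c\le1$ there are $c_1,C_1>0$ such that every $c$-expander $H$ and every $1\le s\le n^{c_1}$ satisfy
\[
 \ee^{-C_1L}\,\frac{n^{2-2/d}}{\sigma(H,s)}\ \le\ \tau(H,s)\ \le\ C_1\frac{n^{2-2/d}}{\sigma(H,s)}.
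\]
\end{theorem}

The strategy behind the upper bound fixes a template in advance and never looks at the graph built so far. So, when $L=1$, adaptivity is worth only a constant factor. The lower bound also holds in the Achlioptas process. In the budget-constrained process it implies that a typical $H$ requires a budget of order $n^{2-2/d}$, even if Builder sees $n^{2-2/d}\exp((\log n)^{1/4})$ edges.

For comparison, we record what the block strategy of \cite{EGNS} gives for structured targets.

\begin{theorem}[Graphs with a sparse quotient]\label{thm:blocks}
Fix $d\ge3$ and $\Delta\ge1$, and let $s\le\sqrt n$. Suppose that $|\partial U|\ge d+1$ whenever $2\le|U|\le\log n$. Suppose also that $V(H)$ has a partition into parts of size between $n/(\Delta s)$ and $\Delta n/s$, each sending edges to at most $\Delta$ other parts. Then
\[
 \tau(H,s)=O\bigl(n^{2-2/d}s^{-(1-2/d)}\bigr).
\]
\end{theorem}

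This applies to the square and higher powers of a Hamilton cycle and to the square toroidal grid. It also applies to $c$-expanders that cover a graph on $\Theta(s)$ vertices. On the other hand, every connected $H$ has $\sigma(H,s)=O(s^{1-2/d})$ by Lemma~\ref{lem:normal}. Hence, when $L=1$, the speed-up for an expander lies between the orders $1$ and $s^{1-2/d}$, and typical graphs are at the bottom of this range.

\section{Preliminaries}

Logarithms are natural and $n$ is large. We write $\sigma=\sigma(H,s)$. The letter $C$ denotes constants that depend only on $c,d,\Delta$ and may change from line to line. We identify a graph with its edge set, and $\emb(S,G)$ is the number of injective homomorphisms from $S$ to $G$. We often use $(n-v)!\le n!\,(\ee/n)^v$.

For a subgraph $D\subseteq H$ with $v$ vertices and $j$ edges, put $\df(D):=dv/2-j$. Then
\begin{equation}\label{eq:def}
 n^vq^j=n^{2\df(D)/d}\qquad\text{and}\qquad \df(D)\ge\tfrac12|\partial V(D)|.
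\end{equation}

\begin{lemma}[Balancing the degrees]\label{lem:normal}
There is a symmetric $w:[n]^2\to[1,s+1]$ with all row averages at most $2$ and $Z(w)\ge2^{-dn}n!\,\sigma^h$. If $H$ is connected, then $\sigma=O(s^{1-2/d})$.
\end{lemma}

\begin{proof}
Let $w_0$ be an optimal template, extended by zero on the diagonal. Put
\[
 a(x):=1+\frac1n\sum_yw_0(x,y),\qquad w(x,y):=1+\frac{w_0(x,y)}{a(x)a(y)}.
\]
The row averages of $w$ are at most $2$. The average of $a$ is at most $2$, so $\prod_xa(x)\le2^n$. Every placement puts exactly $d$ edges at each $x$, and therefore $Z(w)\ge2^{-dn}Z(w_0)$. If $H$ is connected, bound the factors outside a spanning tree by $s+1$ and sum over the tree, starting from its leaves. This gives $Z(w)\le(s+1)^{h-n+1}n(2n)^{n-1}$, which implies the second claim.
\end{proof}

\begin{lemma}[Switching]\label{lem:switch}
If $w$ takes values in $[1,s+1]$, then the placements with prescribed values on $v$ given vertices contribute at most $\bigl(\ee(s+1)^{2d}/n\bigr)^vZ(w)$ to $Z(w)$.
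\end{lemma}

\begin{proof}
Any prescription can be turned into any other by a permutation of $[n]$ that moves at most $2v$ points. This changes at most $2dv$ factors of the product. So the contributions of any two prescriptions differ by a factor of at most $(s+1)^{2dv}$, and there are at least $(n/\ee)^v$ prescriptions.
\end{proof}

\begin{lemma}[Following a template]\label{lem:couple}
Let $s\le\sqrt n$, and let $w:[n]^2\to[0,2s]$ be symmetric with row averages at most $2$. If $\gamma s\to0$ and $\gamma n^2\to\infty$, then in $O(\gamma n^2)$ rounds Builder can whp obtain a supergraph of a random graph in which each pair $f$ is present independently with probability $\gamma w(f)$.
\end{lemma}

\begin{proof}
By \cite[Lemma 12]{AK}, there are constants $\eta,\kappa\in(0,1)$ with the following property. If $\Gamma$ has maximum degree at most $\eta n/s$, $m\to\infty$ and $ms/n^2\le\eta$, then in $2m$ rounds Builder can whp obtain a random subgraph of $\Gamma$ with edge probability $\kappa ms/n^2$. Let $\Gamma$ contain each pair $f$ independently with probability $\eta w(f)/(4s)$. The degree condition holds whp by Chernoff's inequality. Now take $m=4\gamma n^2/(\eta\kappa)$.
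\end{proof}

The next lemma is a weighted form of the fragmentation arguments of Kahn, Narayanan and Park \cite{KNP} and Spiro \cite{Spiro}. We prove it with the minimal fragments of Park and Pham \cite{PP}.

\begin{lemma}[Fragmentation]\label{lem:frag}
Fix $a>0$. Let $A$ be a random member of a family $\cH$ of graphs on $[n]$, and let $W$ contain each pair $f$ independently with probability $p_f$. Suppose that every subgraph $T$ of a member of $\cH$ satisfies
\[
 \sum_{\emptyset\ne S\subseteq T}x(S)\le\exp\bigl(|T|n^{-a}\bigr)-1,
 \qquad\text{where}\qquad x(S):=\Prob(S\subseteq A)\prod_{f\in S}\frac{\ee}{p_f}.
\]
Then the union of $O(1/a)$ independent copies of $W$ whp contains a member of $\cH$.
\end{lemma}

\begin{proof}
Take $A$ independent of all copies of $W$, and let $Y$ be the union of the copies exposed so far. Suppose that whp $A$ contains a member of
\[
 \cH':=\{B\setminus Y:\ B\in\cH,\ |B\setminus Y|\le\ell\}.
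\]
Initially this holds with $\ell=n^2$. Expose the next copy $W$. Let $T\subseteq A\setminus W$ be inclusion-minimal such that $W\cup T$ contains a member of $\cH'$, and put $T=\emptyset$ if there is no such set.

In each graph $G$ containing a member of $\cH'$, fix one such member $\chi(G)$; otherwise put $\chi(G)=\emptyset$. If $T=S\ne\emptyset$, then minimality gives $S\subseteq\chi(W\cup S)$. Since $W\cup S$ has the law of $W$ conditioned to contain $S$,
\[
 \Prob(T=S\mid Y)\le\Prob(S\subseteq A)\,\Prob(S\subseteq\chi(W)\mid Y)\prod_{f\in S}p_f^{-1}.
\]
Hence $\E[\ee^{|T|};\,T\ne\emptyset]\le\exp(\ell n^{-a})-1$. If $\ell\le n^{3a/4}$, then whp $T=\emptyset$ and we are done. Otherwise whp $|T|\le\ell n^{-a/2}$ by Markov's inequality, and we repeat with this smaller value of $\ell$.
\end{proof}

Finally, we use the following inequality from \cite[Theorem 6.7]{BLM}.

\begin{lemma}[Upper tail]\label{lem:blm}
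Let $K$ be a random graph with independent edges. Let $\Psi$ be an increasing function of graphs such that $\sum_{f\in G}(\Psi(G)-\Psi(G-f))^2\le V$ for every $G$. Then $\Prob(\Psi(K)>\E\Psi(K)+t)\le\exp(-t^2/(2V))$ for all $t>0$.
\end{lemma}

\section{Fixed templates}

\subsection{Expanders}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:expanders}]
Take $w$ from Lemma~\ref{lem:normal}. Choose $\varphi$ with probability proportional to its term in $Z(w)$, and put $A:=\varphi(H)$. Let $p_f:=\gamma w(f)$, where $\gamma:=Rq/\sigma$ and $R$ is a large constant. By Lemma~\ref{lem:couple}, it suffices to check the hypothesis of Lemma~\ref{lem:frag} for the family of copies of $H$.

Let $S$ be a subgraph of a copy of $H$, with $j\ge1$ edges and $v$ vertices, none of them isolated. Put $y(S):=\emb(S,H)n^{-v}q^{-j}$. This is at most the product of the values of $y$ on the components of $S$. There is a constant $a>0$ such that
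\begin{equation}\label{eq:y}
 y(S)\le n^{-aj}\qquad\text{if $S$ is connected and $v\le n/2$.}
\end{equation}
Indeed, $\emb(S,H)\le nd^v$ for connected $S$, and there are three cases.
\begin{itemize}
\item If $S$ is a tree, then $n^vq^j=n^{1+(1-2/d)j}$.
\item If $v\le g$ and $S$ contains a cycle, then $\emb(S,H)=O(\sqrt n)$. Also $n^vq^j\ge n$ by \eqref{eq:def} and edge-connectivity.
\item If $v>g$, then $n^vq^j\ge n^{cv/d}\ge n^{1+cv/(2d)}$ by \eqref{eq:def}.
\end{itemize}

Suppose first that $j\le n/4$. Lemma~\ref{lem:switch} and the bound $p_f\ge q/s$ give
\[
 x(S)\le(2s)^{Cj}y(S)\le n^{-aj/2},
\]
provided that $c_1$ is small.

Now suppose that $j>n/4$. Each embedding of $S$ in $H$ corresponds to $(n-v)!$ placements, and each of these has weight at most $(s+1)^{h-j}\prod_{f\in S}w(f)$. The lower bound on $Z(w)$ therefore gives
\[
 x(S)\le C^nR^{-j}(s+1)^{h-j}y(S).
\]
We claim that $y(S)\le C^nn^{-a'(h-j)}$ for a constant $a'>0$. If all components have at most $n/2$ vertices, this follows from \eqref{eq:y}, because $j\ge h/(2d)$. Otherwise let $D$ be the largest component. By \eqref{eq:def}, $\df(D)\ge c(n-v(D))/2$, so
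\[
 h-j\le\df(D)+\tfrac d2(n-v(D))\le(1+d/c)\df(D).
\]
Since $y(S)\le y(D)\le nd^nn^{-2\df(D)/d}$, the claim follows.

For small $c_1$ and large $R$, the at most $2^h$ sets $S\subseteq T$ with $j>n/4$ thus contribute at most $\ee^{-n}$ in total. The other sets contribute at most $(1+n^{-a/2})^{|T|}-1$. So Lemma~\ref{lem:frag} applies with exponent $a/3$.
\end{proof}

\subsection{Graphs with a sparse quotient}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Put $b:=n/s$. Split $[n]$ into blocks of the same sizes as the parts of $H$. Let $A$ be the image of $H$ under a uniformly random placement that maps each part to its block, and let $\cH$ be the set of possible values of $A$. Let $\Gamma$ consist of the pairs inside a block or between the blocks of adjacent parts. Lemma~\ref{lem:couple} with $w=s\Delta^{-2}\mathbf 1_\Gamma$ gives edge probability $Rb^{-2/d}$ on $\Gamma$ in $O(Rnb^{1-2/d})$ rounds.

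For a subgraph $S$ of a member of $\cH$, there are at most $\Delta b\,d^{v(D)}$ possible preimages of each component $D$. Hence $\Prob(S\subseteq A)\le\prod_DC^{v(D)}b^{1-v(D)}$, and so
\[
 x(S)\le\prod_Dz(D),\qquad z(D):=(C/R)^{e(D)}b^{1-2\df(D)/d}.
\]
If $v(D)\le\log n$, then $\df(D)\ge(d+1)/2$. In all cases $\df(D)\ge0$. An edge lies in at most $C^j$ connected subgraphs with $j$ edges. So, for large $R$, the sum of $z(D)$ over connected $D\subseteq T$ is at most $|T|(b^{-1/d}+n^{-1})$. Since $b\ge\sqrt n$, Lemma~\ref{lem:frag} applies with $a=1/(3d)$.
\end{proof}

\subsection{Typical regular graphs}

A template has far more degrees of freedom than $H$, so we cannot take a union bound over templates directly. We first reduce a template to a small sample of its rows and columns. The concluding first-moment calculation is of the kind used by Backhausz and Szegedy \cite{BS}.

\begin{lemma}\label{lem:typical}
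A uniformly random $d$-regular graph $H$ whp satisfies $\sigma(H,s)\le C$ for all $s\le n^{1/(4d+8)}$.
\end{lemma}

\begin{proof}
By monotonicity, take $s=\lfloor n^{1/(4d+8)}\rfloor$. For a symmetric matrix $u$, define
\[
 \Phi(u):=\E_\psi\Bigl[\prod_{ab\in E(H)}u(\psi(a),\psi(b))\,
 \exp\Bigl(-\frac1{n-1}\sum_{\{a,b\}}u(\psi(a),\psi(b))\Bigr)\Bigr].
\]
Here $\psi$ is a uniformly random map from $V(H)$ to the index set of $u$, and the sum is over all pairs of distinct vertices. The exponential factor takes the place of injectivity.

Let $u:=\lceil w\rceil$, with $w$ from Lemma~\ref{lem:normal}. Its entries lie in $\{1,\dots,s+1\}$, and its row averages are at most $3$. For a bijection $\psi$, the exponential factor is at least $\ee^{-3n}$. Hence $\sigma^h\le C^n\Phi(u)$.

\smallskip
\noindent\emph{Sampling.}
Fix the images of all vertices but one. As a function of the remaining image $x$, the integrand is proportional to
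\[
 \prod_{i=1}^du(x,y_i)\,\exp\Bigl(-\frac1{n-1}\sum_{i=1}^{n-1}u(x,y_i)\Bigr)
\]
for some $y_1,\dots,y_{n-1}\in[n]$. Put $k:=\lceil(s+1)^2\log n\rceil$. By Hoeffding's inequality and a union bound over $x$, the average in the exponent is within $1$ of an average of $k$ of its terms, simultaneously for all $x$. So this function is within a factor $\ee$ of one of the at most $n^{d+k}$ functions
\[
 x\longmapsto\prod_{i=1}^du(x,y_i)\,\exp\Bigl(-\frac1k\sum_{i=1}^ku(x,z_i)\Bigr).
\]
Each of these is at most $(s+1)^d$, and has mean at least $\ee^{-3}$ by Jensen's inequality.

Sample $x_1,\dots,x_N\in[n]$ independently and uniformly, where $N:=\lfloor n^{1/3}\rfloor$. Since $N\gg(s+1)^d(d+k)\log n$, Chernoff's inequality shows that whp every one of these functions has sample mean at least half its true mean. Fix such a sample. Changing the law of one image from the uniform law on $[n]$ to the uniform law on the sample then loses a factor of at most $2\ee^2$. Doing this for one vertex at a time gives
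\[
 \Phi(u)\le(2\ee^2)^n\Phi(u'),\qquad u':=(u(x_i,x_j))_{i,j\le N}.
\]
There are at most $(s+1)^{N^2}\le\ee^n$ possible matrices $u'$.

\smallskip
\noindent\emph{First moment.}
Fix $u'$ and $\psi$, and let $\bar u:=n^{-2}\sum_{a,b}u'(\psi(a),\psi(b))$. Generate $H$ in the configuration model, by ordering the $dn$ half-edges at random and pairing consecutive ones. The expected product over the edges is at most
\[
 \frac{(dn)^{dn}}{(dn)!}\,\bar u^{dn/2}\le\ee^{dn}\,\bar u^{dn/2}.
\]
The exponential factor is at most $\exp(-n\bar u/2+s+1)$. Since $\bar u^{d/2}\ee^{-\bar u/2}$ is bounded, $\E_H\Phi(u')\le C^n$. By Markov's inequality and a union bound, whp $\Phi(u')\le\ee^{2n}C^n$ for all $u'$. The configuration is simple with probability bounded away from zero, so the lemma follows.
\end{proof}

\section{Adaptive strategies}

We prove the lower bound for a general class of processes. In a \emph{$(\gamma,s)$-process}, a graph $F$ is built in $T$ steps, with at most one edge added in each step. Let $\lambda_t(f)$ be the conditional probability, given the past, that $f$ is added in step $t$, and put $\Lambda:=\sum_t\lambda_t$. We require that always
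\[
 \lambda_t(f)\le\frac{s\gamma}T,\qquad \sum_f\Lambda(f)\le\gamma\binom n2,\qquad |F|\le\gamma\binom n2.
\]
Any strategy for at most $\gamma\binom n2$ rounds of the $s$-semi-random process gives such a process. A union bound over the arrival times shows that
\begin{equation}\label{eq:spread}
 \Prob(S\subseteq F)\le(s\gamma)^{|S|}\qquad\text{for every set of pairs $S$.}
\end{equation}

The function $\Lambda/\gamma$ is a template, but it depends on $F$. Our aim is to show that this dependence is almost useless to Builder. For a spanning subgraph $H'\subseteq H$, let $N(H',G)$ be the number of placements with $\varphi(H')\subseteq G$. Put
\[
 \varepsilon:=\max\Bigl\{(\log n)^{-1/4},\Bigl(\frac{\log s}{\log n}\Bigr)^{1/3}\Bigr\},\qquad
 \delta:=\varepsilon^{3/2},\qquad \alpha:=\frac{c\varepsilon}{2d^3},\qquad r:=qn^{-\alpha}.
\]
By the choice of $c_1$, we may assume that $\varepsilon$ is smaller than any required constant. We have
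\begin{equation}\label{eq:param}
 L=\varepsilon^4\log n,\qquad \log s\le\varepsilon^3\log n,\qquad
 \varepsilon\log(2s)+\varepsilon^{1/2}\log\log n\le CL.
\end{equation}
Also, $n^\alpha$ exceeds every fixed power of $\log n$.

\begin{theorem}\label{thm:count}
Let $H$ be a $c$-expander and $s\le n^{c_1}$. In every $(\gamma,s)$-process with $qn^{-\alpha/2}/s\le\gamma\le q$,
\[
 \E N(H,F)\le\ee^{CLn}\,n!\,(\gamma\sigma)^h.
\]
\end{theorem}

Let us outline the proof. We give away the last $\varepsilon n$ edges of each copy. The remaining graph $H'$ has enough room to survive in a much sparser random subgraph $K\subseteq F$. We bound the number of copies of $H'$ in $K$ by a function $\Psi(K)$ that changes very little when one edge is added. There are so few possible sparse graphs that $F$ and $\Lambda$ behave alike on all the discrete derivatives of $\Psi$ at once. This lets us replace $K$ by a fresh sample from $2\Lambda$. The use of sparse samples to reduce the number of test functions is inspired by Conlon and Gowers \cite{CG}. The replacement is an interpolation in the spirit of \cite{BGT}.

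In the next two subsections we fix a spanning subgraph $H'\subseteq H$ of girth greater than $g$ that omits between $\varepsilon n$ and $2\varepsilon n$ edges, and we write $h':=e(H')$. Put
\[
 \rho:=\frac r{s\gamma}\le n^{-\alpha/2}.
\]
Let $K$ retain each edge of $F$ independently with probability $1-\ee^{-\rho}$. By \eqref{eq:spread},
\begin{equation}\label{eq:K}
 \Prob(S\subseteq K)\le r^{|S|}\qquad\text{for every $S$.}
\end{equation}

\subsection{Two moment estimates}

Let $D\subseteq H'$ be connected, with $v$ vertices and $j\ge1$ edges. Then
\begin{equation}\label{eq:room}
 n^vr^j\ \ge\
 \begin{cases}
 n(nr)^{v-1},& v\le g,\\
 n^{cv/(2d)},& g<v\le n/2,\\
 n^{c\varepsilon n/(4d^2)},& v>n/2.
 \end{cases}
\end{equation}
In the first case $D$ is a tree. The second case follows from \eqref{eq:def}, since $\df(D)\ge cv/2$ and $j\le dv/2$. In the third case it suffices to show that $\df(D)\ge c\varepsilon n/(4d)$. If $n-v\ge\varepsilon n/(2d)$, this follows from expansion. Otherwise at least $\varepsilon n/2$ omitted edges lie inside $V(D)$, so $\df(D)\ge\varepsilon n/2$.

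\begin{lemma}[Small subgraphs]\label{lem:small}
With probability at least $1-2^h\ee^{-n\log^2n}$, every $S\subseteq H'$ with $v\le n/2$ vertices, none isolated, satisfies $\emb(S,K)\le C^nn^vr^{|S|}$.
\end{lemma}

\begin{proof}
Put $\ell:=\lceil\log^2n\rceil$. We estimate the $\ell$-th moment using \eqref{eq:K}, by summing over $\ell$ injections one after another. The union of the earlier images has maximum degree at most $\ell d$. Let $S'\subseteq S$ be the set of edges that the next injection maps into this union. Each component $D$ of $S'$ has at most $n(\ell d)^{v(D)-1}$ possible images. So the next injection contributes a factor of at most
\[
 n^vr^{|S|}\sum_{S'\subseteq S}\ \prod_D\frac{n(\ell d)^{v(D)-1}}{n^{v(D)}r^{e(D)}}\ \le\ 2^hn^vr^{|S|},
\]
because each fraction is at most $1$ by \eqref{eq:room}. Markov's inequality gives $\emb(S,K)\le\ee^n2^hn^vr^{|S|}$ with probability at least $1-\ee^{-n\ell}$. Take a union bound over $S$.
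\end{proof}

The second estimate says that few copies of $H'$ can share a small set of edges.

\begin{lemma}[Heavy edges]\label{lem:heavy}
Let $N^*$ be the maximum, over all sets $B$ of at most $dn^{2-\alpha/8}r$ pairs, of the number of placements with $\varphi(H')\subseteq K$ and $|\varphi(H')\cap B|\ge\delta n$. Then
\[
 \E N^*\le C^nn!\,(\rho\gamma)^{h'}.
\]
\end{lemma}

\begin{proof}
Any $\delta n$ edges of $H'$ contain a set $J$ of $k:=\lceil\delta n/C\rceil$ edges at pairwise distance more than $g$. For such a $J$, let $Q_J$ count the pairs $(\varphi,\psi)$ of placements of $H'$ in $K$ that agree on $V(J)$. By the Cauchy--Schwarz inequality, at most $(2|B|)^{k/2}Q_J^{1/2}$ placements of $H'$ in $K$ map $J$ into $B$.

To bound $\E Q_J$, fix $\varphi$ and the set $S\supseteq J$ of edges that $\psi$ maps into $\varphi(H')$. For a component $D$ of $S$, put $k_D:=|D\cap J|$. There are at most $d^{v(D)}$ choices for $\psi$ on $D$ if $k_D\ge1$, and at most $nd^{v(D)}$ if $k_D=0$. There are $(n-v(S))!$ choices on the other vertices. By \eqref{eq:K},
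\[
 \E Q_J\le(n!\,r^{h'})^2\sum_{S\supseteq J}(\ee d)^{v(S)}
 \prod_D\frac{n^{\mathbf 1[k_D=0]}}{n^{v(D)}r^{e(D)}}.
\]
We claim that $n^{v(D)}r^{e(D)}\ge\max\{n,(n^2r)^{k_D}\}$. This follows from \eqref{eq:room} in each of its three cases.
\begin{itemize}
\item If $v(D)\le g$, then $k_D\le1$, and $nr\ge1$.
\item If $g<v(D)\le n/2$, then the separation of $J$ gives $v(D)\ge k_Dg/2$. Hence $cv(D)/(2d)\ge\max\{4,2k_D\}$.
\item If $v(D)>n/2$, then $2k_D\le2\delta n\le c\varepsilon n/(4d^2)$.
\end{itemize}
Thus $\E Q_J\le C^n(n!\,r^{h'})^2(n^2r)^{-k}$. Summing over $J$ and using Jensen's inequality,
\[
 \E N^*\le C^nn!\,r^{h'}n^{-\alpha k/16}.
\]
Finally, $\alpha k\log n\ge\varepsilon^{5/2}n\log n/C$, whereas $h'\log s\le d\varepsilon^3n\log n$. So $n^{-\alpha k/16}\le s^{-h'}$, and $r/s=\rho\gamma$.
\end{proof}

\subsection{Replacing the graph by its template}

Put $I:=\lfloor\alpha\log n/(40\log\log n)\rfloor$ and
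\[
 \theta_i:=\frac{n^{\alpha/8}}{nr}(\log n)^{5i},\qquad 0\le i\le I.
\]
Then $1/(nr)\le\theta_i\le n^{\alpha/4}/(nr)\le n^{-1/4}$. For a set of pairs $B$, let $\Omega_B$ be the set of placements with $|\varphi(H')\cap B|\le4\delta n$. Call $(i,B)$ \emph{admissible} if $0\le i<I$, $|B|\le dn/\theta_{i+1}$ and $\Omega_B\ne\emptyset$. For each $i$, the number of admissible $B$ is at most
\begin{equation}\label{eq:numB}
 \exp\Bigl(\frac{2dn}{\theta_i\log^4n}\Bigr).
\end{equation}

For a distribution $\nu$ on placements, let $\Ent(\nu)$ be its entropy, and put $\nu(f):=\Prob_\nu(f\in\varphi(H'))$. For an admissible pair $(i,B)$, define
\[
 \Psi_{i,B}(G):=\max_\nu\Bigl\{\Ent(\nu)-2\log n\sum_{f\notin B}\bigl(\nu(f)-2\theta_i\mathbf 1_G(f)\bigr)_+\Bigr\},
\]
where the maximum is over distributions on $\Omega_B$. Thus an edge of $G$ may be used free of charge with probability up to $2\theta_i$.

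If $\nu$ is optimal for $G$, then deleting $f$ from $G$ costs at most $2\log n\cdot\min\{\nu(f),2\theta_i\}$. Since $\sum_f\nu(f)\le dn/2$, the function $\Psi=\Psi_{i,B}$ satisfies
\begin{equation}\label{eq:lip}
 0\le\Psi(G+f)-\Psi(G)\le4\theta_i\log n,\qquad
 \sum_{f\in G}\bigl(\Psi(G)-\Psi(G-f)\bigr)^2\le4dn\theta_i\log^2n.
\end{equation}
Dropping the penalties for $f\in G$ and using the Gibbs variational principle, we also get
\begin{equation}\label{eq:gibbs}
 \Psi(G)\le\log\sum_{\varphi\in\Omega_B}n^{-2|\varphi(H')\setminus(B\cup G)|}.
\end{equation}

Put $w:=1+\Lambda/\gamma$. This function takes values in $[1,s+1]$, and $w/2$ is a template. Hence always $Z(w)\le2^hn!\,\sigma^h$.

\begin{lemma}[Transference]\label{lem:transfer}
With probability at least $1-\exp(-n^{1.1})$, every admissible pair $(i,B)$ satisfies
\[
 \Psi_{i,B}(K)\le2n+\log\sum_{\varphi\in\Omega_B}\ \prod_{f\in\varphi(H')\setminus B}2\rho\gamma\,w(f).
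\]
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_{i,B}$. Given $F$, the edges of $K$ are independent. By Lemma~\ref{lem:blm} and \eqref{eq:lip},
\begin{equation}\label{eq:conc}
 \Psi(K)\le\E[\Psi(K)\mid F]+n
\end{equation}
fails with probability at most $\exp(-n/(8d\theta_i\log^2n))$. By \eqref{eq:numB}, it holds for all admissible pairs except with probability $\exp(-n^{1.2})$.

Next we compare $F$ with $\Lambda$. For a fixed function $\xi$ from pairs to $[0,1]$, the process
\[
 \exp\Bigl(\sum_{f\text{ added by time }t}\xi(f)-(\ee-1)\sum_{t'\le t}\sum_f\lambda_{t'}(f)\xi(f)\Bigr)
\]
is a supermartingale. So $\sum_f(\mathbf 1_F(f)-2\Lambda(f))\xi(f)>z$ has probability at most $\ee^{-z}$. For each admissible pair and each graph $G$, apply this with
\[
 \xi(f)=\frac{\Psi(G+f)-\Psi(G)}{4\theta_i\log n},\qquad z=3(|G|+n^2r)\log n.
\]
We have $\sum_Gn^{-3|G|}\le2$, and there are at most $\exp(n^2r)$ admissible pairs. Also $n^2r\ge n^{1.2}$. Therefore, except with probability $\exp(-n^{1.2})$,
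\begin{equation}\label{eq:tests}
 \sum_f\bigl(\mathbf 1_F(f)-2\Lambda(f)\bigr)\bigl(\Psi(G+f)-\Psi(G)\bigr)\le12\theta_i(|G|+n^2r)\log^2n
\end{equation}
holds for all admissible pairs and all $G$.

Fix an outcome $(F,\Lambda)$ satisfying \eqref{eq:tests}. For $u\in[0,1]$, let $K_u$ contain each pair $f$ independently with probability
\[
 1-\exp\bigl(-\rho(1-u)\mathbf 1_F(f)-2\rho u\Lambda(f)\bigr).
\]
Then $K_0$ has the conditional law of $K$, and $\E|K_u|\le\rho\gamma n^2\le n^2r$. Differentiating and using \eqref{eq:tests},
\begin{align*}
 -\frac{\mathrm d}{\mathrm du}\E\Psi(K_u)
 &=\rho\sum_f\bigl(\mathbf 1_F(f)-2\Lambda(f)\bigr)\,\E\bigl[\Psi(K_u+f)-\Psi(K_u)\bigr]\\
 &\le24\rho\theta_in^2r\log^2n\le24n^{1-\alpha/4}\log^2n\le n.
\end{align*}
So $\E\Psi(K_0)\le\E\Psi(K_1)+n$. By \eqref{eq:gibbs} and Jensen's inequality,
\[
 \E\Psi(K_1)\le\log\sum_{\varphi\in\Omega_B}\ \prod_{f\in\varphi(H')\setminus B}\bigl(2\rho\Lambda(f)+n^{-2}\bigr).
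\]
Since $\rho\gamma=r/s\ge1/n$, each factor is at most $2\rho\gamma w(f)$. Together with \eqref{eq:conc}, this proves the lemma.
\end{proof}

\begin{lemma}[Almost complete copies]\label{lem:partial}
We have $\E N(H',F)\le\ee^{CLn}\,n!\,\sigma^h\gamma^{h'}$.
\end{lemma}

\begin{proof}
Put $N:=N(H',K)$. Then $\E N\ge(\rho/2)^{h'}\E N(H',F)$, so it suffices to prove that
\begin{equation}\label{eq:goal}
 \E N\le\ee^{CLn}\,n!\,\sigma^h(\rho\gamma)^{h'}.
\end{equation}
The conclusions of Lemmas~\ref{lem:small} and~\ref{lem:transfer} fail with probability at most $\exp(-\frac12n\log^2n)$, which is less than $(\rho\gamma)^{h'}$. Since $N\le n!$, these outcomes contribute negligibly to \eqref{eq:goal}. So assume that both conclusions hold and that $N>0$.

Let $\nu$ be uniform on the placements counted by $N$, and put $B_i:=\{f:\nu(f)>\theta_i\}$. Then $B_i\subseteq K$ and $|B_i|\le dn/\theta_i$. We distinguish two cases.

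\smallskip
\noindent\emph{The case $\sum_{f\in B_0}\nu(f)>2\delta n$.}
At least a fraction $\delta/d$ of these placements have $\delta n$ or more edges in $B_0$. As $|B_0|\le dn^{2-\alpha/8}r$, we get $N\le nN^*$. By Lemma~\ref{lem:heavy}, this case contributes at most $C^nn!\,(\rho\gamma)^{h'}$ to $\E N$.

\smallskip
\noindent\emph{The case $\sum_{f\in B_0}\nu(f)\le2\delta n$.}
Choose $i<I$ with $\sum_{f\in B_i\setminus B_{i+1}}\nu(f)\le2\delta n/I$, and put $B:=B_{i+1}$. By Markov's inequality, $\nu(\Omega_B)\ge1/2$. In particular, $(i,B)$ is admissible. Conditioning $\nu$ on $\Omega_B$ at most doubles each $\nu(f)$, so only the pairs in $B_i\setminus B_{i+1}$ are penalized. By \eqref{eq:param},
\[
 \Psi_{i,B}(K)\ge\log\frac N2-\frac{8\delta n\log n}I\ge\log N-CLn.
\]
Lemma~\ref{lem:transfer} now gives
\[
 N\le\ee^{CLn}\sum_{\varphi\in\Omega_B}\ \prod_{f\in\varphi(H')\setminus B}2\rho\gamma\,w(f).
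\]
Split this sum according to the set $S\subseteq H'$ of edges mapped into $B$. Let $S$ have $j\le4\delta n$ edges and $v\le8\delta n$ vertices. Since $B\subseteq K$, Lemma~\ref{lem:small} leaves at most $C^nn^vr^j$ choices for $\varphi$ on $V(S)$. Since $w\ge1$, we may extend the product of the values of $w$ to all edges of $H$ and then apply Lemma~\ref{lem:switch}. The contribution of $S$ is therefore at most
\[
 C^nn^vr^j\,(2\rho\gamma)^{h'-j}\Bigl(\frac{\ee(s+1)^{2d}}n\Bigr)^vZ(w)
 \ \le\ C^n(2s)^{C\delta n}\,n!\,\sigma^h(\rho\gamma)^{h'},
\]
where we used $r=s\rho\gamma$. There are at most $2^h$ sets $S$, and $\delta\log(2s)\le CL$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Put $k:=\lceil\varepsilon n\rceil$. Let $M_0$ be a set of at most $\sqrt n$ edges of $H$ that meets all cycles of length at most $g$.

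Fix a placement $\varphi$, and consider the first time at which exactly $k$ edges of $\varphi(H)$ are missing. Given the history up to that time, the probability that all $k$ of them are added later is at most $(s\gamma)^k$, as in \eqref{eq:spread}. Summing over $\varphi$ and over the set $M\subseteq E(H)$ of missing edges,
\[
 \E N(H,F)\le(s\gamma)^k\sum_{|M|=k}\E N(H-M-M_0,F).
\]
Lemma~\ref{lem:partial} applies to every term, with $h'\ge h-k-\sqrt n$. Since $1/n\le\gamma\le1$,
\[
 \E N(H,F)\le2^hs^kn^{\sqrt n}\,\ee^{CLn}\,n!\,(\gamma\sigma)^h.
\]
By \eqref{eq:param}, the first three factors are at most $\ee^{CLn}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:expanders}]
Take $\gamma:=\ee^{-RL}q/\sigma$, where $R$ is a large constant. For small $c_1$ we have $RL\le\frac12\alpha\log n$, so $\gamma$ is in the range of Theorem~\ref{thm:count}. Since $n!\,q^h\le1$, the probability of building $H$ within $\gamma\binom n2$ rounds is at most $\ee^{CLn-RLh}=o(1)$.
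\end{proof}

The same argument applies to the other two models. For at most $\gamma\binom n2$ rounds, the Achlioptas process with $s$ choices is a $(\gamma,2s)$-process. Now consider the budget-constrained process with $T=o(n^2)$ offered edges and budget $b$, where $1\ll b\le T$. Each $\lambda_t(f)$ is at most $2/\binom n2$. Stop before $\sum_{t,f}\lambda_t(f)$ would exceed $2b$. By Chernoff's inequality for martingales, whp this does not happen while any budget remains. The stopped process is a $(\gamma,T/b)$-process with $\gamma=2b/\binom n2$.

\bigskip
We close with two problems that our method leaves open. First, for typical $H$ we prove that the speed-up is bounded only for $s\le\exp((\log n)^{1/4})$. For $s=n^\beta$ with small $\beta$, our bound on the speed-up is $n^{O(\beta^{4/3})}$. Lemma~\ref{lem:typical} suggests that it remains bounded up to a power of $n$, while by \cite{BGHK} it is polynomial at $s=n-1$. Where does choice begin to help? Second, we expect the formula of Theorem~\ref{thm:expanders} to hold without expansion, for regular graphs that have no local obstruction. Our lower bound uses expansion in \eqref{eq:room}.

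\end{document}
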